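\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hypertexnames=false]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{font=\normalfont}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gar}[1]{\mathbf{G}_{a(#1)}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\DQCOH}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\COH}{\mathsf{Coh}}
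\newcommand{\QCOH}{\mathsf{QCoh}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[A valuative criterion for descendability]{A valuative criterion for descendable morphisms of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a noetherian algebraic stack with affine diagonal whose stabilizers in positive characteristic do not contain $\Ga$. We prove that a representable morphism of finite type $Y\to X$ is descendable, in the sense of Mathew, if and only if it lifts the classifying stacks of elementary group schemes over discrete valuation rings. We also determine the descendable morphisms to the classifying stack of a reductive group in positive characteristic. All of these are split.
\end{abstract}
\maketitle

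\section{Introduction}\label{S:intro}
A morphism $f\colon Y\to X$ is \emph{descendable} if $\Orb_X$ can be built from complexes $\mathsf{R}f_*N$, where $N\in\DQCOH(Y)$, by finitely many shifts, cones and direct summands. This implies descent for complexes, and even for linear categories \cite{Mathew}. There are two classical situations where one knows exactly which morphisms are descendable.
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{I:h} A morphism of finite type between noetherian schemes is descendable if and only if it is an $h$-cover \cite[\S11.2]{BS}.
\item\label{I:q} Let $G$ be a finite group and let $Z$ be a finite $G$-set. Over a field of characteristic $p$, the morphism $[Z/G]\to BG$ is descendable if and only if every elementary abelian $p$-subgroup of $G$ fixes a point of $Z$.
\end{enumerate}
Statement \ref{I:q} is Carlson's strengthening of Quillen's detection theorem \cite{Carlson}, as interpreted in \cite{Balmer,Mathew}.

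Hall proved that a concentrated fppf covering of a noetherian algebraic stack $X$ is descendable if $X$ has finite cohomological dimension \cite[Thm.~7.1]{Hall}. This is the main step in his proof of the equivalence $\DCAT(\QCOH(X))\simeq\DQCOH(X)$; see \cite{HLLP,Jiang,Lank} for later work in the same direction. He also observed that the covering $\spec\F_2\to B(\Z/2\Z)$ is not descendable. Thus, on a stack with wild stabilizers, a smooth presentation cannot be used in this way.

We determine which morphisms can be used. Let $\Gar{r}$ be the $r$th Frobenius kernel of $\Ga$. A group scheme $E$ over a ring $R$ is \emph{elementary} if it is trivial, or if $R$ is an $\F_p$-algebra and $E\cong(\Gar{r}\times(\Z/p\Z)^s)_R$ for some $r,s\geq0$. Consider the following condition on $f\colon Y\to X$.
\begin{enumerate}[label=(L), ref=(L)]
\item\label{L} For every discrete valuation ring $V$, elementary group scheme $E$ over $V$, and morphism $BE\to X$, there is an extension of discrete valuation rings $V\subseteq V'$ such that $BE_{V'}\to X$ lifts to $Y$.
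\end{enumerate}
An algebraic stack with affine stabilizers is \emph{poorly stabilized} if the stabilizer of some geometric point of positive characteristic contains $\Ga$ \cite{HNR}.

\begin{maintheorem}\label{MT:criterion}
Let $X$ be a noetherian algebraic stack with affine diagonal that is not poorly stabilized. A representable morphism of finite type $f\colon Y\to X$ is descendable if and only if it satisfies \textup{\ref{L}}.
\end{maintheorem}

There is no flatness or properness assumption on $f$, and $X$ may have mixed characteristic. Theorem \ref{MT:criterion} also holds for every noetherian stack with quasi-finite and separated diagonal, and for every noetherian stack of finite cohomological dimension (Theorem \ref{T:criterion}). In this form it contains \ref{I:h}, \ref{I:q}, and the representable noetherian case of Hall's theorem. For proper morphisms the criterion is pointwise, and it decides when coherent complexes are generated by direct images.

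\begin{corollary*}
Let $X$ be as in Theorem \ref{MT:criterion}. If $f\colon Y\to X$ is proper and representable, then the following are equivalent:
\begin{enumerate}
\item $f$ is descendable;
\item every morphism $BE\to X$, where $E$ is elementary over an algebraically closed field, lifts to $Y$;
\item $\mathsf{R}f_*\DCAT^b_{\COH}(Y)$ generates $\DCAT^b_{\COH}(X)$ as a thick subcategory.
\end{enumerate}
\end{corollary*}

Both implications in Theorem \ref{MT:criterion} come from the following replacement for a smooth presentation.

\begin{maintheorem}\label{MT:cover}
Let $X$ be as in Theorem \ref{MT:criterion}. Then there is a representable and descendable morphism of finite type $\coprod_{i=1}^m BH_i\to X$, where each $H_i$ is a finite flat group scheme over an integral scheme and has elementary geometric generic fiber.
\end{maintheorem}

The hypothesis on the stabilizers is a familiar one. Without it, $\DQCOH(X)$ is not compactly generated, is not the derived category of $\QCOH(X)$ \cite{HNR}, and is not dualizable \cite{Stefanich}. It cannot be removed from Theorem \ref{MT:criterion} either: every poorly stabilized stack receives a representable morphism from a stack for which the criterion fails (Example \ref{E:sharp}). We do not have a criterion that covers all poorly stabilized stacks. We do have one for the most important examples, such as $B\GL_n$, and it is of a different nature.

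\begin{maintheorem}\label{MT:reductive}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group over $k$, or a parabolic subgroup of one. Let $U$ be the unipotent radical of a Borel subgroup of $G$. If $G$ acts on a quasi-separated algebraic space $Z$ of finite type over $k$, then the following are equivalent for $f\colon[Z/G]\to BG$:
\begin{enumerate}
\item $f$ is descendable;
\item $\Orb_{BG}\to\mathsf{R}f_*\Orb_{[Z/G]}$ has a retraction;
\item $U$ fixes a $k$-point of $Z$.
\end{enumerate}
\end{maintheorem}

For example, if $H\subseteq G$ is a closed subgroup scheme, then $BH\to BG$ is descendable exactly when $H$ contains a conjugate of $U$.

To prove Theorem \ref{MT:cover}, we reduce to stacks with finite inertia using the local structure theorem of \cite{AHHR} and \'etale d\'evissage as in \cite{Rydh}. We then compactify the families of elementary subgroups in a Hilbert scheme and apply Suslin's detection theorem \cite{Suslin}, which builds on \cite{SFB,Bendel}. Hall's theorem handles the points of characteristic $0$. Theorem \ref{MT:reductive} rests on the nonvanishing of cup products of classes with very different Frobenius twists (Lemma \ref{L:independence}). Results of this kind for polynomial representations of $\GL_n$ are due to Touz\'e \cite{Touze}.

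\section{Descendable morphisms}\label{S:desc}
All algebraic stacks in this article are noetherian; in particular, they are quasi-compact and quasi-separated. Geometric points have algebraically closed fields, and $G_x$ is the stabilizer of a geometric point $x$. From now on, $f^*$, $f_*$ and $\otimes$ denote derived functors.

Let $f\colon Y\to X$ be representable and of finite type. Let $\langle f\rangle$ be the thick subcategory of $\DQCOH(X)$ generated by $f_*\DQCOH(Y)$. By the projection formula \cite[Cor.~4.12]{HR17}, it is a tensor ideal. It is the smallest thick tensor ideal containing $f_*\Orb_Y$, because $f_*N$ is a summand of $f_*f^*f_*N\simeq f_*\Orb_Y\otimes f_*N$. Choose a distinguished triangle
\[
K_f\xrightarrow{\ \phi_f\ }\Orb_X\longrightarrow f_*\Orb_Y\longrightarrow K_f[1].
\]
By definition, $f$ is descendable if $\Orb_X\in\langle f\rangle$. This is equivalent to $\phi_f^{\otimes n}=0$ for some $n$ \cite[Lem.~11.20]{BS}.

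We say that a morphism $\psi\colon M\to\Orb_X$ \emph{vanishes on} a stack over $X$ if its pullback to that stack is zero. By adjunction, $\psi$ vanishes on $Y$ if and only if it factors through $\phi_f$. If $M$ is a vector bundle, then we regard a class in $\HH^i(X,M)$ as a morphism $M^\vee[-i]\to\Orb_X$.

\begin{lemma}\label{L:formal}
Let $f\colon Y\to X$ and $g\colon W\to Y$ be representable and of finite type.
\begin{enumerate}
\item\label{LI:ghost} The morphism $f$ is descendable if and only if there is an $n$ such that $\psi_1\otimes\dots\otimes\psi_n=0$ for all $\psi_i\colon M_i\to\Orb_X$ that vanish on $Y$.
\item\label{LI:comp} If $f$ and $g$ are descendable, then so is $fg$. If $fg$ is descendable, then so is $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim restates the above. For the second, $\langle fg\rangle\subseteq\langle f\rangle$, and equality holds if $\langle g\rangle=\DQCOH(Y)$.
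\end{proof}

We will need to pull back descendable morphisms along morphisms of infinite tor-dimension.

\begin{proposition}\label{P:base-change}
Let $f\colon Y\to X$ be representable, of finite type, and descendable. If $g\colon X'\to X$ is any morphism, then $f'\colon Y'=Y\times_XX'\to X'$ is descendable.
\end{proposition}
\begin{proof}
Let $\tilde f\colon\tilde Y\to X'$ be the derived base change of $f$. Then $Y'$ is the classical truncation of $\tilde Y$ and $g^*f_*\Orb_Y\simeq\tilde f_*\Orb_{\tilde Y}$. There is also a $c\geq0$ such that $\tilde f_*$ sends $\DQCOH^{\leq0}$ to $\DQCOH^{\leq c}$ \cite[\S3.4.2]{SAG}. For $N\geq0$, set $A_N=\tilde f_*\tau^{\geq-N}\Orb_{\tilde Y}$. The cohomology sheaves of $\Orb_{\tilde Y}$ are quasi-coherent sheaves on $Y'$, so $A_N\in\langle f'\rangle$.

Let $\phi_N\colon K_N\to\Orb_{X'}$ be the fiber of $\Orb_{X'}\to A_N$. By the octahedral axiom, $g^*\phi_f=\phi_N\circ u$, where the cone of $u\colon g^*K_f\to K_N$ lies in $\DQCOH^{<c-N}$. Both $g^*K_f$ and $K_N$ lie in $\DQCOH^{\leq c+1}$. Choose $n$ with $\phi_f^{\otimes n}=0$ and take $N=n(c+1)$. The cone of $u^{\otimes n}$ then lies in $\DQCOH^{<0}$, so it has no nonzero morphism to $\Orb_{X'}$. Since $\phi_N^{\otimes n}\circ u^{\otimes n}=0$, we obtain $\phi_N^{\otimes n}=0$. Hence $\Orb_{X'}$ is a summand of the cone of $\phi_N^{\otimes n}$. This cone is an iterated extension of the objects $K_N^{\otimes i}\otimes A_N\in\langle f'\rangle$.
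\end{proof}

\section{Tensor nilpotence}\label{S:nilp}
A morphism $\psi\colon M\to\Orb_X$ is \emph{nilpotent} if $\psi^{\otimes n}=0$ for some $n$. The d\'evissage in this section is the usual one for nilpotence theorems. See \cite[\S3]{Thomason} for schemes and \cite{Lau} for perfect complexes on stacks with a finite flat affine covering. We give the details because we need it for complexes that are not perfect.

\begin{lemma}\label{L:devissage}
Let $X$ be an algebraic stack, let $M\in\DCAT^-_{\COH}(X)$, and let $\psi\colon M\to\Orb_X$ be a morphism.
\begin{enumerate}
\item\label{LI:open} Suppose that $\psi$ vanishes on the complement of a closed substack with ideal $I$. Then there is an $m$ such that $\psi\otimes\chi=0$ for every $\chi\colon N\to\Orb_X$ that factors through $I^m$.
\item\label{LI:generic} Suppose that $X$ is reduced and that $\psi$ vanishes on $BG_x$, where $x$ is a geometric point over a generic point of $X$. Then $\psi$ vanishes on a nonempty open substack.
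\end{enumerate}
\end{lemma}
\begin{proof}
The complex $M^\vee=\mathsf{R}\mathcal{H}om(M,\Orb_X)$ belongs to $\DQCOH^+(X)$, and its formation commutes with flat pullback. We view $\psi$ as an element of $\HH^0(X,M^\vee)$.

For \eqref{LI:open}, let $j\colon X^0\to X$ be the open complement. Deligne's formula, which can be checked on a smooth covering, says that $j_*j^*M^\vee$ is the homotopy colimit of the $\mathsf{R}\mathcal{H}om(I^m,M^\vee)$. These complexes are uniformly bounded below, so
\[
\varinjlim_m\Hom(M\otimes I^m,\Orb_X)\simeq\HH^0(X^0,M^\vee).
\]
Thus the morphism $M\otimes I^m\to\Orb_X$ is zero for some $m$, and $\psi\otimes\chi$ factors through it.

For \eqref{LI:generic}, we may shrink $X$ so that it is a gerbe over $\spec R$, where $R$ is a domain \cite[Tag 06RC]{Stacks}. If $K$ is the field of $x$, then $BG_x=X\otimes_RK$. By flat base change, $\psi$ maps to zero in $\HH^0(X,M^\vee)\otimes_RK$. It is therefore killed by a nonzero element of $R$.
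\end{proof}

\begin{proposition}\label{P:nilp}
Let $X$ be an algebraic stack and let $M\in\DCAT^-_{\COH}(X)$. If $\psi\colon M\to\Orb_X$ is nilpotent on $BG_x$ for every geometric point $x$, then it is nilpotent.
\end{proposition}
\begin{proof}
By noetherian induction, we may assume that $\psi$ is nilpotent on every proper closed substack. If $I$ is the ideal of such a substack, then some $\psi^{\otimes a}$ factors through $I$, and so $\psi^{\otimes am}$ factors through $I^m$. If $X$ is not reduced, then we conclude by taking $I$ to be the nilradical. If $X$ is reduced and nonempty, then a power of $\psi$ vanishes on a nonempty open substack by Lemma \ref{L:devissage}\eqref{LI:generic}. Now apply Lemma \ref{L:devissage}\eqref{LI:open} to its complement.
\end{proof}

Suslin's detection theorem \cite{Suslin} is the following statement. Let $G$ be a finite group scheme over a field $k$ of characteristic $p$, and let $\Lambda$ be an associative unital $G$-algebra. A class $z\in\HH^*(G,\Lambda)$ is nilpotent if, for every field extension $K/k$, its restriction to every elementary subgroup scheme of $G_K$ is nilpotent.

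\begin{lemma}\label{L:suslin}
Let $G$ be a finite group scheme over an algebraically closed field $k$, and let $M\in\DCAT^-_{\COH}(BG)$. Suppose that $\psi\colon M\to\Orb_{BG}$ vanishes on $BE$ for every algebraically closed extension $K/k$ and every elementary subgroup $E\subseteq G_K$. Then $\psi$ is nilpotent.
\end{lemma}
\begin{proof}
This is clear in characteristic $0$, so assume that $k$ has characteristic $p$. Morphisms from $M$ and from $\tau^{\geq0}M$ to the structure sheaf are the same, both on $BG$ and on $BE$. We may thus assume that $M$ is bounded.

The quotient of $\DCAT^b_{\COH}(BG)$ by the bounded complexes of projective modules is the stable module category. There $M^\vee[-2]$ is isomorphic to a module $L$, and $\psi$ becomes a class $z\in\HH^2(G,L)$. This class restricts to zero on every elementary subgroup. Suslin's theorem, applied to the tensor algebra of $L$, shows that some $\psi^{\otimes n}$ is zero in the stable module category. That is, $\psi^{\otimes n}$ factors through a bounded complex $P$ of projective modules.

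Let $u\colon\spec k\to BG$ be the standard covering. Then $u^*\psi=0$, because the trivial subgroup is elementary. Hence $\psi\otimes u_*k=0$, and so $\psi\otimes P^i=0$ for each term $P^i$ of $P$. By induction on the length of $P$, we have $\psi^{\otimes m}\otimes P=0$ for some $m$. It follows that $\psi^{\otimes(m+n)}=0$.
\end{proof}

\begin{corollary}\label{C:proper-finite}
Let $X$ be an algebraic stack with finite stabilizers and let $f\colon Y\to X$ be proper and representable. Suppose that $BE\to X$ lifts to $Y$ for every geometric point $x$ and every elementary subgroup $E\subseteq G_x$. Then $f$ is descendable.
\end{corollary}
\begin{proof}
We have $K_f\in\DCAT^b_{\COH}(X)$. The morphism $\phi_f$ vanishes on $Y$, and so on each $BE$. It is nilpotent by Lemma \ref{L:suslin} and Proposition \ref{P:nilp}.
\end{proof}

The next lemma is our source of classes that are not nilpotent. For elementary abelian groups, it is the standard product of Bocksteins.

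\begin{lemma}\label{L:euler}
Let $E=\Gar{r}\times(\Z/p\Z)^s$ over $\F_p$. There is a homogeneous class $\zeta\in\HH^*(E,\F_p)$ that is not nilpotent, but vanishes on $BH$ for every integral $\F_p$-scheme $S$ and every finite flat closed subgroup $H\subsetneq E_S$.
\end{lemma}
\begin{proof}
Consider all surjections $E\to\Z/p\Z$ and, if $r>0$, the surjection $E\to\Gar{1}$ with kernel $\Gar{r-1}\times(\Z/p\Z)^s$. Pull back a generator of $\HH^2$ along each of these, and let $\zeta$ be the product. Each surjection has a section on augmented group algebras, so no factor is nilpotent. The ring $\HH^*(E,\F_p)$ is polynomial modulo nilpotents, so $\zeta$ is not nilpotent.

The geometric generic fiber of $H$ is $\Gar{r'}\times E'$, where $r'<r$ or $E'\subsetneq(\Z/p\Z)^s$. It is thus killed by one of our surjections. By flatness, so is $H$. The corresponding factor of $\zeta$ vanishes on $BH$.
\end{proof}

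\section{Elementary covers}\label{S:covers}
An \emph{elementary cover} of $X$ is a morphism $\coprod_iBH_i\to X$ with the properties listed in Theorem \ref{MT:cover}. We write $S_i$ for the base of $H_i$. An elementary cover restricts to an elementary cover of each open substack. Also, if $X'\to X$ is representable, of finite type and descendable, then an elementary cover of $X'$ is one of $X$. We will prove the following form of Theorem \ref{MT:cover}.

\begin{theorem}\label{T:cover}
An algebraic stack $X$ has an elementary cover in each of these cases:
\begin{enumerate}
\item\label{TI:cd} $X$ has finite cohomological dimension;
\item\label{TI:qf} $X$ has quasi-finite and separated diagonal;
\item\label{TI:quot} $X=[Z/\GL_n]$ for an algebraic space $Z$, and $X$ is not poorly stabilized;
\item\label{TI:aff} $X$ has affine diagonal and is not poorly stabilized.
\end{enumerate}
\end{theorem}

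We begin with the case where the cover can be taken to be proper.

\begin{lemma}\label{L:finite-flat}
If there is a finite and faithfully flat morphism $W\to X$ from a separated scheme, then $X$ has an elementary cover.
\end{lemma}
\begin{proof}
The morphism $W\times_XW\to W\times W$ is finite, so $X$ has finite diagonal. Let $G\to W$ be the pullback of the inertia; it is a finite group scheme. The finite flat closed subgroups of $G$ are parameterized by a closed subscheme $P$ of the Hilbert scheme of $G\to W$, and $P$ is proper over $W$. Let $H\to P$ be the universal subgroup.

Let $P^{\mathrm{el}}\subseteq|P|$ be the set of points where the geometric fiber of $H$ is elementary. The order of these fibers is bounded, so only finitely many elementary groups occur. Applying Chevalley's theorem to the schemes of isomorphisms between them and $H$, we see that $P^{\mathrm{el}}$ is constructible. Let $S_1,\dots,S_m$ be the irreducible components of its closure, with their reduced structure, and set $H_i=H_{S_i}$. The generic point of each $S_i$ lies in $P^{\mathrm{el}}$.

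The inclusions $H_i\subseteq G_{S_i}$ define representable morphisms $BH_i\to X$. They are separated, because $BH_i$ and $X$ have finite diagonal. They are proper, because $S_i\to X$ is proper and $S_i\to BH_i$ is finite and faithfully flat. Finally, let $x$ be a geometric point of $X$ and let $E\subseteq G_x$ be elementary. After lifting $x$ to $W$, the subgroup $E$ defines a geometric point of some $S_i$. Thus $BE\to X$ lifts to $BH_i$, and Corollary \ref{C:proper-finite} applies.
\end{proof}

Let $\mathcal{G}_x$ be the residual gerbe at $x\in|X|$. By a \emph{Nisnevich neighborhood} of $x$ we mean a representable \'etale morphism of finite type $X'\to X$ through which $\mathcal{G}_x\to X$ factors.

\begin{lemma}\label{L:glue}
Let $X$ be an algebraic stack with affine stabilizers that is not poorly stabilized. Suppose that every point whose geometric stabilizer does not contain $\Ga$ has a Nisnevich neighborhood with an elementary cover. Then $X$ has an elementary cover.
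\end{lemma}
\begin{proof}
Let $X^0\subseteq X$ be maximal among the open substacks that have an elementary cover. Suppose that its reduced complement $Z$ is nonempty, and let $x$ be a generic point of $Z$. To obtain a contradiction, we may shrink $Z$ around $x$ and replace $X$ by $X^0\cup Z$. In particular, we may assume that $Z$ is a gerbe over an integral affine scheme $S$. There is a distinguished triangle
\[
\Gamma_Z\Orb_X\longrightarrow\Orb_X\longrightarrow j_*\Orb_{X^0}\longrightarrow\Gamma_Z\Orb_X[1],
\]
where $j\colon X^0\to X$ is the inclusion. It suffices to find a representable morphism of finite type $g\colon X'\to X$ such that $X'$ has an elementary cover and $\Gamma_Z\Orb_X\in\langle g\rangle$. Indeed, $X^0\amalg X'\to X$ is then descendable, so $X$ has an elementary cover.

First assume that the geometric stabilizer of $x$ contains $\Ga$. The geometric point and the embedding of $\Ga$ are defined over a dominant $S$-scheme of finite type. After shrinking $Z$, every geometric stabilizer of $Z$ therefore contains $\Ga$. Hence all points of $Z$ have characteristic $0$, and $\Gamma_Z\Orb_X\simeq\Gamma_Z\Orb_X\otimes_{\Z}\Q$. Let $g\colon X'\to X$ be a smooth surjection from an affine scheme; $X'$ has an elementary cover by Lemma \ref{L:finite-flat}. The stack $X_{\Q}$ has finite cohomological dimension \cite[Thm.~C]{HR15}, so $g_{\Q}$ is descendable \cite[Thm.~7.1]{Hall}. Pushing forward along $X_{\Q}\to X$ gives $\Orb_X\otimes_{\Z}\Q\in\langle g\rangle$. Since $\langle g\rangle$ is a tensor ideal, it contains $\Gamma_Z\Orb_X$.

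Otherwise, let $g\colon X'\to X$ be a Nisnevich neighborhood of $x$ with an elementary cover. After shrinking $Z$, the section of $g$ over $\mathcal{G}_x$ extends to $Z$. This section is an open immersion into $g^{-1}(Z)$. Removing its complement in $g^{-1}(Z)$ from $X'$, we arrange that $g^{-1}(Z)\to Z$ is an isomorphism. By \'etale excision \cite[\S4]{HR23}, $\Gamma_Z\Orb_X\simeq g_*g^*\Gamma_Z\Orb_X\in\langle g\rangle$.
\end{proof}

The following construction of Nisnevich neighborhoods is well known; compare \cite{Rydh}.

\begin{lemma}\label{L:hilb}
Let $W\to X$ be representable, separated, flat and of finite type. Let $x\in|X|$ be a point over which the fiber is finite and nonempty. Then there are a Nisnevich neighborhood $X'$ of $x$, a finite and faithfully flat morphism $W'\to X'$, and a quasi-affine morphism $W'\to W$.
\end{lemma}
\begin{proof}
Consider the functor that sends an $X$-scheme $T$ to the set of open subspaces of $W_T$ that are finite over $T$. It is representable, \'etale and separated over $X$ \cite[Tag 04PB]{Stacks}. The whole fiber of $W$ gives a section over $\mathcal{G}_x$. Let $X'$ be a quasi-compact open neighborhood of the image of this section on which the universal subspace $W'\subseteq W\times_XX'$ has positive degree. Then $W'\to W$ is \'etale, separated and of finite type, so it is quasi-affine.
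\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cover}]
In case \eqref{TI:cd}, a smooth surjection from an affine scheme is descendable \cite[Thm.~7.1]{Hall}. Now use Lemma \ref{L:finite-flat}.

We prove \eqref{TI:qf} in a slightly stronger form. Assume that $X$ has separated diagonal and affine stabilizers, that it is not poorly stabilized, and that each geometric stabilizer is finite or contains $\Ga$. A point $x$ with finite stabilizer has an open neighborhood with quasi-finite diagonal, because the dimension of the stabilizers is upper semicontinuous. Thus $x$ is in the image of a quasi-finite flat morphism $W\to X$, where $W$ is an affine scheme \cite[Tag 06MC]{Stacks}. This morphism is separated. The stack $W'$ of Lemma \ref{L:hilb} is a quasi-affine scheme, so $X'$ has an elementary cover by Lemma \ref{L:finite-flat}. Lemma \ref{L:glue} now gives one for $X$.

In case \eqref{TI:quot}, let $B\subseteq\GL_n$ be the upper triangular matrices and let $U\subseteq B$ be the unipotent ones. Then $[Z/B]\to X$ is a flag bundle and $[Z/U]\to[Z/B]$ is a torsor under a split torus. For each of these morphisms, $\Orb$ is a summand of the direct image of $\Orb$. Hence $[Z/U]\to X$ is descendable. The geometric stabilizers of $[Z/U]$ are unipotent, so each is finite or contains $\Ga$. The previous paragraph therefore applies to $[Z/U]$.

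In case \eqref{TI:aff}, let $x$ be a point whose geometric stabilizer does not contain $\Ga$. Its reduced identity component is then a torus. Thus there is a finite syntomic surjection $W_0=BT\to\mathcal{G}_x$, where $T$ is a split torus over a finite extension of the residue field of $x$. By \cite[Thms.~1.4 \& 1.5]{AHHR}, such a morphism extends to an affine syntomic morphism $W=[\spec A/\GL_m]\to X$ with $W\times_X\mathcal{G}_x=W_0$. Apply Lemma \ref{L:hilb} to obtain $X'$ and $w\colon W'\to X'$.

The stack $W'$ is quasi-affine over $B\GL_m$, so it has the resolution property. The same is then true of $X'$. Indeed, if $F$ is coherent on $X'$ and $L\to w^!F$ is a surjection from a vector bundle, then so is $w_*L\to w_*w^!F\to F$. By the Totaro--Gross theorem \cite[Thm.~1.1]{Gross}, $X'$ is the quotient of a quasi-affine scheme by some $\GL_n$. It is not poorly stabilized, so it has an elementary cover by case \eqref{TI:quot}. We conclude with Lemma \ref{L:glue}.
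\end{proof}

\section{Proof of Theorem \ref{MT:criterion}}\label{S:criterion}
The necessity of \ref{L} requires no hypothesis on the stabilizers.

\begin{proposition}\label{P:necessary}
Let $f\colon Y\to X$ be a representable morphism of finite type. If $f$ is descendable, then it satisfies \textup{\ref{L}}.
\end{proposition}
\begin{proof}
By Proposition \ref{P:base-change}, we may assume that $X=BE$, where $E$ is elementary over a discrete valuation ring $V$. We must find a section of $f$ after extending $V$. Let $\pi$ be a uniformizer and let $K$ be the fraction field.

The stack $Y$ has quasi-finite and separated diagonal. By Theorem \ref{T:cover}, we may replace it by an elementary cover $\coprod_iBH_i$. The morphism $S_i\to BE$ classifies an $E$-torsor, and the reduced irreducible components of this torsor form a finite covering of $S_i$. By \ref{I:h} and Proposition \ref{P:base-change}, we may replace $S_i$ by these components. Each $BH_i\to BE$ is now induced by a closed embedding $H_i\subseteq E_{S_i}$.

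Suppose that there is an $i$ such that $H_i=E_{S_i}$ and $\pi$ is neither zero nor invertible on $S_i$. Choose a discrete valuation ring $V'$ and a morphism $\spec V'\to S_i$ that sends the generic point to the generic point and the closed point to a zero of $\pi$ \cite[Tag 054F]{Stacks}. Then $V'$ is an extension of $V$, and $BE_{V'}\to BH_i$ is the required lift.

Now suppose that there is no such $i$. If $E$ is trivial, let $\zeta=1$. Otherwise, let $\zeta$ be the pullback to $BE$ of the class in Lemma \ref{L:euler}. Let $\iota\colon(K/V)[-1]\to V$ be the boundary morphism, also pulled back to $BE$. On each $BH_i$, one of $\zeta$, $\pi$ and $\iota$ vanishes. Thus $\zeta\otimes\pi\otimes\iota$ vanishes on $Y$, and it is nilpotent by Lemma \ref{L:formal}\eqref{LI:ghost}. Since $\iota^{\otimes n}$ is isomorphic to $\iota$, we have $\zeta^n\pi^n\iota=0$ for some $n$.

Let $m>n$. The complex $(\pi^{-m}V/V)[-1]$ is dual to $V/\pi^m$. Restricting along $\pi^{-m}V/V\subseteq K/V$, we find that $\zeta^n\pi^n=0$ in $\HH^*(BE,\Orb/\pi^m)$. This is false if $E$ is trivial. Otherwise, $E$ is the base change of a group scheme $E_0$ over $\F_p$ and
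\[
\HH^*(BE,\Orb/\pi^m)=\HH^*(E_0,\F_p)\otimes_{\F_p}V/\pi^m.
\]
Here $\zeta^n\otimes\pi^n\neq0$, which is again a contradiction.
\end{proof}

\begin{theorem}\label{T:criterion}
Let $X$ be an algebraic stack as in Theorem \ref{T:cover}. A representable morphism of finite type $f\colon Y\to X$ is descendable if and only if it satisfies \textup{\ref{L}}.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{P:necessary}. Assume \ref{L}. Choose an elementary cover of $X$ and let $BH$ be one of its components, with base $S$. We will construct an $h$-cover $T'\to S$ such that $BH_{T'}\to X$ factors through $Y$. This suffices. Indeed, $BH_{T'}\to BH$ is descendable by \ref{I:h} and Proposition \ref{P:base-change}. Doing this for every component gives a descendable morphism to $X$ that factors through $f$, and Lemma \ref{L:formal}\eqref{LI:comp} applies.

Write $Y\times_XBH=[Z/H]$, where $Z$ is an algebraic space of finite type over $S$. Let $T$ be the functor of $H$-fixed points of $Z$. The stabilizer of the action maps to $H\times_SZ$ by a monomorphism of finite type, which is quasi-affine. Its Weil restriction along $H\times_SZ\to Z$ is $T$. Thus $T$ is an algebraic space of finite type over $S$. By construction, $BH_T\to X$ factors through $Y$.

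Let $V$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$, and let $\spec V\to S$ be dominant. We claim that it lifts to $T$ after extending $V$. After a finite extension of $K$, there are an elementary group scheme $E$ over $V$ and an isomorphism $\rho_K\colon E_K\to H_K$. We first extend $\rho_K$ over $V$. On the factor $(\Z/p\Z)^s$ it extends because $H_V$ is finite. On the factor $\Gar{r}$ it is given by a homomorphism $\Orb(H_V)\to K[t]/(t^{p^r})$, which sends the augmentation ideal into $(t)$. The augmentation ideal is a finite $V$-module. After composing with the automorphism $t\mapsto\pi^Nt$ for large $N$, the image lies in $V[t]/(t^{p^r})$. The two extensions commute, as they do so over $K$. We obtain a homomorphism $\rho\colon E\to H_V$ that is an isomorphism over $K$. It is finite with dense image, so it is surjective.

Apply \ref{L} to $BE\to BH\to X$. After extending $V$, we obtain a point $z\in Z(V)$ that is fixed by $E$. In other words, $\rho$ factors through the stabilizer $H_z$ of $z$. Now $H_z\to H_V$ is a monomorphism of finite type, so $H_z$ is separated and $E\to H_z$ is surjective. Therefore $H_z$ is proper over $V$, and $H_z\to H_V$ is a closed immersion. It is an isomorphism over $K$ and $H_V$ is flat, so $H_z=H_V$. Thus $z\in T(V)$, which proves the claim.

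The claim remains true if we replace $T$ by an affine scheme with an \'etale surjection to $T$. By Raynaud--Gruson flattening \cite[Tag 081R]{Stacks}, there is a blow-up $S'\to S$ with nowhere dense center such that the strict transform $T'\subseteq T\times_SS'$ is flat over $S'$. Every point of $S'$ is the image of the closed point under a dominant morphism $\spec V\to S'$. By the claim, this morphism lifts to $T\times_SS'$ after extending $V$. The lift factors through $T'$, because its generic point does. Hence $T'\to S'$ is faithfully flat, and $T'\to S$ is an $h$-cover.
\end{proof}

Theorem \ref{MT:criterion} is the case of Theorem \ref{T:criterion} where $X$ has affine diagonal.

\section{Proof of Theorem \ref{MT:reductive}}\label{S:reductive}
Let $k$ be an algebraically closed field of characteristic $p>0$. In the following two lemmas, $\mathbf{B}$ is a Borel subgroup of a simply connected semisimple group over $k$. We write $U$ for its unipotent radical and $\mathbf{B}_r$ for its $r$th Frobenius kernel. A \emph{class} is an element of $\HH^i(\mathbf{B},M)$ for some $i$ and some finite-dimensional $\mathbf{B}$-module $M$. We use three standard facts.
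\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{F:van} $\HH^i(\mathbf{B},k)=0$ for $i>0$ \cite[II.4.11]{Jantzen}.
\item\label{F:det} A nonzero class has nonzero restriction to $\mathbf{B}_s$ for some $s$ \cite[II.4.12]{Jantzen}.
\item\label{F:st} For each $t\geq1$, there is a finite-dimensional $\mathbf{B}$-module $Q_t$ that is injective over $\mathbf{B}_t$ and such that $Q_t^{U_t}$ is the trivial module $k$.
\end{enumerate}
For \ref{F:st}, the $t$th Steinberg module is injective over $\mathbf{B}_t$ and has dimension $p^{t\dim U}$ \cite[II.3.18 \& II.10.2]{Jantzen}. Its $U_t$-invariants therefore form a line, and we twist by the inverse of this line.

Let $F$ denote the absolute Frobenius of an algebraic stack over $\F_p$. It commutes with all morphisms. As $k$ is perfect, if $\beta$ is a nonzero class, then $F^{r*}\beta$ is inflated from a nonzero class of $\mathbf{B}/\mathbf{B}_r$. The functor $\Phi$ in the next proof is a version for $\mathbf{B}$ of Frobenius contraction \cite{GK}.

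\begin{lemma}\label{L:independence}
If $\alpha$ and $\beta$ are nonzero classes, then $\alpha\otimes F^{r*}\beta\neq0$ for all $r\gg0$.
\end{lemma}
\begin{proof}
Let $\alpha\in\HH^i(\mathbf{B},M)$ and let $j$ be the degree of $\beta$. Choose $s$ as in \ref{F:det} for $\alpha$. The quotient $\mathbf{B}'=\mathbf{B}/\mathbf{B}_s$ is again a Borel subgroup of a simply connected semisimple group. Let $C=\mathsf{R}\Gamma(\mathbf{B}_s,M)$. This is a complex of $\mathbf{B}'$-modules with finite-dimensional cohomology in each degree. The class $\alpha$ corresponds to a morphism $a\colon k\to C[i]$, which is injective on cohomology by the choice of $s$.

Let $r=s+t$ with $t\geq 1$. Then $F^{r*}\beta$ is inflated from a nonzero morphism $b\colon k\to N[j]$ in the derived category of $\mathbf{B}'/\mathbf{B}'_t$. By the projection formula, we must show that
\[
a\otimes b\colon k\longrightarrow C\otimes N[i+j]
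\]
is nonzero in the derived category of $\mathbf{B}'$. This is unaffected by replacing $C$ with $\tau^{\leq i+j}C$. We may thus assume that the total cohomology of $C$ is finite-dimensional.

Define a functor from $\mathbf{B}'$-modules to $\mathbf{B}'/\mathbf{B}'_t$-modules by
\[
\Phi(L)=(L\otimes Q_t)^{\mathbf{B}'_t},
\]
where $Q_t$ is the module given by \ref{F:st} for $\mathbf{B}'$. The functor $\Phi$ is exact, because $L\otimes Q_t$ is injective over $\mathbf{B}'_t$. It also commutes with tensoring by $\mathbf{B}'/\mathbf{B}'_t$-modules. If $\mu$ is a character of $\mathbf{B}'$, then $\Phi(\mu)=\mu$ when $\mu$ is divisible by $p^t$, and $\Phi(\mu)=0$ otherwise.

Take $t$ so large that no nonzero weight of the cohomology of $C$ is divisible by $p^t$. All composition factors of the cohomology of $\Phi(C)$ are then trivial. By \ref{F:van}, $\Phi(C)$ is a finite direct sum of shifts of $k$. The morphism $\Phi(a)\colon k\to\Phi(C)[i]$ is injective on cohomology, so it has a retraction. It follows that $\Phi(a\otimes b)=\Phi(a)\otimes b$ is nonzero.
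\end{proof}

\begin{lemma}\label{L:kill}
Let $K/k$ be an algebraically closed extension. If $H\subseteq\mathbf{B}_K$ is a closed subgroup scheme that does not contain $U_K$, then some nonzero class, defined over $k$, vanishes on $BH$.
\end{lemma}
\begin{proof}
Choose normal subgroups $1=U^0\subset U^1\subset\dots\subset U^m=U$ of $\mathbf{B}$ such that each $U^j$ is the semidirect product of $U^{j-1}$ and a root subgroup. Let $j$ be minimal with $U^j_K\not\subseteq H$. The image of $H\cap U^j_K$ in $(U^j/U^{j-1})_K\cong\Ga$ is a proper subgroup. It is therefore finite, of order less than some $p^s$. Let $E\cong\Gar{s}$ be the $s$th Frobenius kernel of the $j$th root subgroup. Over any extension of $K$, every conjugate of $E$ lies in $U^j$ and injects into $U^j/U^{j-1}$. Hence no conjugate of $E$ is contained in $H$.

Let $e\colon BE\to B\mathbf{B}$ be the induced affine and flat morphism, and set $W=BH\times_{B\mathbf{B}}BE$. We have shown that the geometric stabilizers of $W$ are proper subgroups of $E$. By Lemma \ref{L:euler} and Proposition \ref{P:nilp}, a nonzero power $\zeta^n\in\HH^*(E,k)=\HH^*(\mathbf{B},e_*k)$ maps to zero in $\HH^*(W,\Orb_W)=\HH^*(H,(e_*k)_K)$. Now $e_*k$ is the filtered union of its finite-dimensional submodules, and cohomology commutes with this union. For a large enough submodule $M$, the element $\zeta^n$ therefore lifts to a class in $\HH^*(\mathbf{B},M)$ that vanishes on $BH$.
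\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:reductive}]
Let $\mathbf{B}\subseteq G$ be the Borel subgroup containing $U$. The morphism $BU\to B\mathbf{B}$ is a torsor under a torus, and $\mathsf{R}\Gamma(G/\mathbf{B},\Orb)=k$ by Kempf's vanishing theorem. Thus the unit from $\Orb_{BG}$ to the direct image of $\Orb_{BU}$ has a retraction. If $U$ fixes a $k$-point of $Z$, then $BU\to BG$ factors through $f$. This proves (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear.

Assume that (3) fails. The points of $Z$ whose stabilizer in $U$ has dimension $\dim U$ form a closed set with no $k$-points. Hence $U$ fixes no geometric point of $Z$. By Proposition \ref{P:base-change}, it suffices to show that a base change of $f$ is not descendable. We may thus replace $G$ by a Borel subgroup $\mathbf{B}$ of the simply connected cover of the derived group of the ambient reductive group. This does not change $U$. Set $Y=[Z/\mathbf{B}]$.

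We show by noetherian induction that, for every closed substack $Y'\subseteq Y$, some nonzero class vanishes on $Y'$. If $Y'$ is empty, take the class $1$. In general, note that if $\beta$ vanishes on the closed substack of $Y'$ with ideal $I$, then $F^{r*}\beta$ vanishes on the one with ideal $I^{[p^r]}$. Its restriction to $Y'$ therefore factors through $I^{p^r}$.

If $Y'$ is not reduced, choose a nonzero $\beta$ that vanishes on $Y'_{\red}$. For $r\gg0$, the class $F^{r*}\beta$ vanishes on $Y'$, and it is nonzero by Lemma \ref{L:independence} with $\alpha=1$. If $Y'$ is reduced and nonempty, apply Lemma \ref{L:kill} to the stabilizer of a geometric generic point. By Lemma \ref{L:devissage}\eqref{LI:generic}, we obtain a nonzero class $\alpha$ that vanishes on a nonempty open substack of $Y'$. By induction, a nonzero class $\beta$ vanishes on the complement. For $r\gg0$, the class $\alpha\otimes F^{r*}\beta$ vanishes on $Y'$ by Lemma \ref{L:devissage}\eqref{LI:open}, and it is nonzero by Lemma \ref{L:independence}. This completes the induction.

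Let $\gamma_1$ be a nonzero class that vanishes on $Y$. Its Frobenius pullbacks also vanish on $Y$. Using Lemma \ref{L:independence}, choose integers $r_n$ recursively so that $\gamma_{n+1}=\gamma_1\otimes F^{r_n*}\gamma_n$ is nonzero. Then $\gamma_n$ is a nonzero tensor product of $n$ classes that vanish on $Y$. By Lemma \ref{L:formal}\eqref{LI:ghost}, $f$ is not descendable.
\end{proof}

\section{Applications and examples}\label{S:applications}
The Corollary in \S\ref{S:intro} holds for every $X$ as in Theorem \ref{T:cover}, and we prove it in that generality. The truncation argument for (1)$\Rightarrow$(3) follows Aoki \cite{Aoki}.

\begin{proof}[Proof of the Corollary in \S\ref{S:intro}]
Let $E$ be elementary over a noetherian ring $R$ and let $BE\to X$ be a morphism. Write $Y\times_XBE=[Z/E]$. The lifts to $Y$ are parameterized by the fixed locus $Z^E$, which is closed in $Z$ and so proper over $R$. If $R$ is a discrete valuation ring, then (2) says that $Z^E$ has nonempty generic fiber. The valuative criterion for properness then gives \ref{L}. Conversely, if $R$ is an algebraically closed field, then \ref{L} for $R[[t]]$ shows that $Z^E$ is nonempty, so it has an $R$-point. Thus (1) and (2) are equivalent by Theorem \ref{T:criterion}. Clearly (3) implies (1).

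Suppose that $\phi_f^{\otimes n}=0$ and let $M\in\DCAT^b_{\COH}(X)$. Then $M$ is a summand of $L=M\otimes\mathrm{cone}(\phi_f^{\otimes n})$. By the projection formula, $L$ is an iterated extension of complexes $f_*N$ with $N\in\DCAT^-_{\COH}(Y)$. We claim that, for every $m$, there is a morphism $L\to L'$ that is an isomorphism on $\tau^{\geq-m}$, where $L'$ is an iterated extension of objects of $f_*\DCAT^b_{\COH}(Y)$. For $f_*N$, it suffices to truncate $N$. For an extension of $L_2$ by $L_1$, first approximate $L_1$ by $L_1'$. Then approximate $L_2$ by $L_2'$ so closely that $L_2\to L_1'[1]$ factors through $L_2'$, and complete to a morphism of triangles. This proves the claim. For large $m$, the retraction $L\to M$ factors through $\tau^{\geq-m}L\simeq\tau^{\geq-m}L'$. Hence $M$ is a summand of $L'$.
\end{proof}

In finite cohomological dimension, the stabilizers disappear from the criterion.

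\begin{corollary}
Let $X$ be an algebraic stack of finite cohomological dimension. A representable morphism of finite type $Y\to X$ is descendable if and only if every morphism to $X$ from the spectrum of a discrete valuation ring lifts to $Y$ after an extension.
\end{corollary}
\begin{proof}
A smooth presentation of $X$ is descendable \cite[Thm.~7.1]{Hall}, so it satisfies \ref{L}. Hence every $BE\to X$ factors through $\spec V$ after extending $V$. It therefore suffices to check \ref{L} for the trivial group, and Theorem \ref{T:criterion} applies.
\end{proof}

For wild stacks, the criterion is not pointwise even for smooth morphisms.

\begin{example}
Let $V=\F_p[[\pi]]$ and $X=B(\Z/p\Z)_V$. Let a generator of $\Z/p\Z$ act on $\A^1_V$ by translation by $\pi$, and set $Y=[\A^1_V/(\Z/p\Z)]\amalg X[1/\pi]$. Then $Y\to X$ is smooth, and both residual gerbes of $X$ lift to $Y$. But $X_{V'}\to X$ does not lift for any extension $V'$ of $V$. By Proposition \ref{P:necessary}, $Y\to X$ is not descendable.
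\end{example}

Finally, we show that the hypothesis on the stabilizers in Theorem \ref{MT:criterion} is needed.

\begin{example}\label{E:sharp}
Let $k$ be an algebraically closed field of characteristic $p$. Let $\Ga$ act on $\A^2_k$ by $t\cdot(x,y)=(x,y+tx)$, and set $X=[\A^2/\Ga]$. Let $Z\subseteq X$ be the closed substack defined by $x$, and let $Y=\A^2\amalg Z$.

The morphism $Y\to X$ satisfies \ref{L}. Indeed, consider $BE\to X$ over a discrete valuation ring $V$. If $x$ is zero in $V$, then the morphism factors through $Z$. If not, then the homomorphism from $E$ to the stabilizer is generically trivial, and so trivial. The morphism then factors through $\spec V$ and lifts to $\A^2$.

But $Y\to X$ is not descendable. Given $n$, choose a power $q>n$ of $p$. Let $u$ be the distribution on $\Ga$ dual to $t^q$. Then $u^p=0$, and there is a class $\xi\in\HH^2(\Ga,k)$ that restricts to a generator of $\Ext^2_{k[u]/(u^p)}(k,k)$ \cite[I.4.27]{Jantzen}. The class $x\xi\in\HH^2(X,\Orb_X)$ vanishes on $Y$. Now $u$ acts on $k[x,y]$ as $x^q$ times the $q$th divided derivative in $y$, so it acts as zero on $k[x,y]/(x^q)$. Thus $(x\xi)^n$ has nonzero image $x^n\otimes\xi^n$ in
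\[
k[x,y]/(x^q)\otimes_k\Ext^{2n}_{k[u]/(u^p)}(k,k).
\]
As $n$ was arbitrary, the claim follows from Lemma \ref{L:formal}\eqref{LI:ghost}.

Every poorly stabilized stack receives a representable morphism from $B\Ga$ over some such $k$, and hence one from $X$.
\end{example}

\end{document}
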